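\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\nleqT}{\not\leq_{\mathrm{T}}}
\newcommand{\uh}{\!\upharpoonright\!}
\newcommand{\RCA}{\mathrm{RCA_0}}
\newcommand{\WKL}{\mathrm{WKL_0}}
\newcommand{\ACA}{\mathrm{ACA_0}}
\newcommand{\ATR}{\mathrm{ATR_0}}
\newcommand{\MPT}{\mathrm{MPT}}
\newcommand{\CUP}{\mathrm{CUP}}

\begin{document}

\title{On the Reversal of Martin's Pointed Tree Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of H\"olzl, Stephan and Yu that, over $\ACA$, Martin's pointed tree theorem ($\MPT$) is equivalent to $\ATR$. The reversal uses one explicit operation on trees in place of $\mathbf{\Sigma}^0_3$ Turing determinacy.
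\end{abstract}

\maketitle

\section{Introduction}

Call a set of reals \emph{cofinal} if each real is computed by one of its members. Call a perfect tree \emph{pointed} if each of its paths computes it. Martin~\cite{Martin68} showed that, under determinacy, every cofinal set contains all paths of some pointed tree. For closed sets, this conclusion is a statement of second order arithmetic.

\begin{definition}
$\MPT$ is the assertion that every tree $T\subseteq\omega^{<\omega}$ for which $[T]$ is cofinal contains a pointed tree.
\end{definition}

The main theorem of H\"olzl, Stephan and Yu~\cite{HSY} determines its strength.

\begin{theorem}[H\"olzl, Stephan and Yu \cite{HSY}]\label{thm:main}
$\ACA$ proves that $\MPT$ and $\ATR$ are equivalent.
\end{theorem}

The harder direction is the reversal, from $\MPT$ to $\ATR$. In \cite{HSY} it is obtained from two other theorems. A theorem of Harrington and Kechris~\cite{HK75}, which represents the degrees of a $\Sigma^0_3$ class by a tree, is used to derive $\mathbf{\Sigma}^0_3$ Turing determinacy from $\MPT$. A theorem of Montalb\'an and Shore~\cite{MS16} then leads from there to $\ATR$. The latter rests in turn on several results of classical recursion theory. As we recall its proof, these are the existence of a low nonrecursive r.e.\ operator and the join theorems of Posner and Robinson~\cite{PR81} and of Jockusch and Shore~\cite{JS84}.

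Our proof uses none of these theorems. To each tree $U$ we assign an explicit tree $U^*$, whose paths are sequences of guesses at a path of $U$. Two short lemmas show the following.
\begin{itemize}
\item Every path of $U^*$ fails to compute some path of $U$.
\item If $z$ computes $U$ but fails to compute some path of $U$, then some path of $U^*$ computes $z$.
\end{itemize}
With these at hand, the reversal needs only the following immediate consequence of $\MPT$.

\begin{definition}
The \emph{cofinal union principle}, $\CUP$, is the assertion that, for every sequence of trees $(T_i)_{i\in\omega}$, if $\bigcup_i[T_i]$ is cofinal, then some $[T_i]$ is cofinal.
\end{definition}

We prove $\MPT\Rightarrow\CUP\Rightarrow\ATR\Rightarrow\MPT$ over $\ACA$. This gives Theorem~\ref{thm:main} and shows that $\CUP$ is a further equivalent. Apart from the recursion theorem, we quote only two textbook facts about $\ATR$, neither of which mentions Turing degrees.

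Several ideas are borrowed. The case distinction in Lemma~\ref{lem:above}, which compares an r.e.\ set with the set of initial segments of a nonrecursive real, is the device of Posner and Robinson~\cite{PR81}. The plan of using reals that nearly compute a uniquely defined real, but do not compute it, is to our recollection also that of \cite{MS16}. What we add is the tree $U^*$, which carries out this plan directly, and the passage through $\CUP$. That $\CUP$ and its analogues follow from determinacy is well known (see Lutz~\cite{Lutz}). Our proof of $\ATR\Rightarrow\MPT$ is Martin's game argument, with the game made closed by demanding finite witnesses, as in \cite{HK75} and \cite{HSY}. We only arrange it so that the projection lemma of \cite{HSY} is not needed.

Section~2 fixes notation and states the two quoted facts. Section~3 derives $\CUP$ from $\MPT$ over $\RCA$. Section~4 proves the other two implications over $\ACA$.

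\section{Preliminaries}

\subsection{General notations}
Reals are elements of $\omega^\omega$ and strings are elements of $\omega^{<\omega}$. Finite objects are identified with their codes. We write $\preceq$ for the initial segment relation and $\prec$ for its strict form. A tree is a set of strings closed under initial segments, and $[T]$ is the set of paths of $T$. A tree is \emph{perfect} if it is nonempty and each of its nodes has two incompatible extensions in it.

Let $\Phi_e^\sigma$ be the longest string $\rho$ with $|\rho|\leq|\sigma|$ such that, on each input $n<|\rho|$, the $e$-th oracle machine outputs $\rho(n)$ within $|\sigma|$ steps, consulting only $\sigma$. Thus $\Phi_e^\sigma$ is a recursive function of $e$ and $\sigma$, and $\sigma\preceq\tau$ implies $\Phi_e^\sigma\preceq\Phi_e^\tau$. Put $\Phi_e^x=\bigcup_n\Phi_e^{x\upharpoonright n}$. Then $y\leqT x$ means that $y=\Phi_e^x$ for some $e$.

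\subsection{Reverse mathematics}
Our reference is Simpson~\cite{Simp09}. All arguments take place inside the theory named, so $\omega$ denotes the natural numbers of that theory. Every induction below is arithmetical. We use a standard form of $\ATR$.

\begin{theorem}[{Simpson \cite[Theorem V.5.2]{Simp09}}]\label{thm:unique}
Over $\ACA$, $\ATR$ is equivalent to the following statement: if $(U_i)_{i\in\omega}$ is a sequence of trees with at most one path each, then the set $\{i\mid [U_i]\neq\emptyset\}$ exists.
\end{theorem}

We need only the implication from this statement to $\ATR$, which is the elementary one. It comes from the fact that the result of an arithmetical recursion up to a given stage, together with its least Skolem functions, can be described as the only possible path of a tree.

\subsection{Game theory}
We consider games in which players \textbf{I} and \textbf{II} alternately play natural numbers for $\omega$ many moves.

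\begin{theorem}[{Steel \cite{Steel76}; see \cite[Section V.8]{Simp09}}]\label{thm:det}
$\ATR$ proves that if the set of plays won by \textbf{I} is closed, then one of the players has a winning strategy.
\end{theorem}

\section{Over $\RCA$}

The first implication is the usual coding of a real into a path of a pointed tree.

\begin{proposition}\label{prop:cup}
Over $\RCA$, $\MPT$ implies $\CUP$.
\end{proposition}

\begin{proof}
Suppose that $\bigcup_i[T_i]$ is cofinal. By $\MPT$, the tree
\[\{\emptyset\}\cup\{\langle i\rangle^\frown\sigma\mid i\in\omega\wedge\sigma\in T_i\}\]
contains a pointed tree $P$. Fix $i$ with $\langle i\rangle\in P$, and let $x\in2^\omega$. Start at $\langle i\rangle$. At step $n$, find the least pair $(\tau_0,\tau_1)$ of incompatible extensions in $P$ of the current node, and move to $\tau_{x(n)}$. The resulting path $y$ satisfies $x\leqT y\oplus P\leqT y$. Deleting its first entry gives a path of $T_i$ that computes $x$. Since every real is Turing equivalent to one in $2^\omega$, $[T_i]$ is cofinal.
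\end{proof}

\section{Over $\ACA$}

Let $U$ be a tree. The entries of a string in $U^*$ will be pairs $(k,c)$ with $k\in\omega$ and $c\in U$. The number $k$ is unconstrained and serves for coding. The node $c$ is a guess at an initial segment of a path of $U$. The $e$-th guess has to be withdrawn if $\Phi_e$ is seen to compute it.

\begin{definition}\label{def:star}
By recursion on length we define the tree $U^*$ and, for each $\sigma\in U^*$, a chain $c_0\prec\dots\prec c_{l-1}$ of nodes of $U$, called the \emph{guesses} of $\sigma$. The empty string is in $U^*$ and has no guesses.

Suppose that $\sigma\in U^*$ has guesses $c_0,\dots,c_{l-1}$. Let $r(\sigma)$ be the least $e<l$ with $c_e\preceq\Phi_e^\sigma$, and let $r(\sigma)=l$ if there is none. Write $e=r(\sigma)$. Then $\sigma^\frown(k,c)$ is in $U^*$ if and only if $c\in U$ and
\begin{enumerate}
\item if $e>0$, then $c_{e-1}\prec c$; and
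\item if $e<l$, then $c$ is incompatible with $c_e$.
\end{enumerate}
The guesses of $\sigma^\frown(k,c)$ are $c_0,\dots,c_{e-1},c$.
\end{definition}

The tree $U^*$ is recursive in $U$, uniformly. In case (2) we say that $c$ \emph{replaces} the $e$-th guess at $\sigma$. In that case $c$ is incompatible with an initial segment of $\Phi_e^\sigma$, namely $c_e$. Hence:
\begin{equation}\label{eq:once}
\text{if $c$ replaces the $e$-th guess at $\sigma$, then $c\not\preceq\Phi_e^\tau$ for all $\tau\succeq\sigma$.}\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:avoid}
Over $\ACA$, for every $g\in[U^*]$ there is an $f\in[U]$ with $f\nleqT g$.
\end{lemma}

\begin{proof}
Let $r_n=r(g\uh n)$. We show by induction on $e$ that $r_n\geq e$ for all large $n$. This is trivial for $e=0$. Suppose that $r_n\geq e$ for all $n\geq N$. From step $N$ on, the $e$-th guess is never lost once it is present. It changes only at steps $n$ with $r_n=e$, and each such step creates or replaces it. By \eqref{eq:once}, no such step follows a replacement. So there are at most two such steps, and $r_n>e$ for all large $n$.

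It follows that, for each $e$, the strings $g\uh n$ eventually all have the same $e$-th guess $c_e$, and that $c_e\not\preceq\Phi_e^{g\upharpoonright n}$ for all large $n$. These limit guesses form a chain $c_0\prec c_1\prec\cdots$ in $U$. Its union $f$ exists by arithmetical comprehension. Then $f\in[U]$, and $f\neq\Phi_e^g$ for every $e$.
\end{proof}

\begin{lemma}\label{lem:above}
Over $\ACA$, if $U\leqT z$ and there is an $f\in[U]$ with $f\nleqT z$, then there is a $g\in[U^*]$ with $z\leqT g$.
\end{lemma}

\begin{proof}
Let $V$ be the tree of all $\sigma\in U^*$ such that $\sigma(n)$ has first coordinate $z(n)$ for each $n<|\sigma|$. Then $V\leqT z$, and every path of $V$ computes $z$. So it suffices to find a path of $V$. We abbreviate $\sigma^\frown(z(|\sigma|),c)$ by $\sigma c$.

Call $\sigma\in V$ \emph{safe} if each of its guesses $c_i$ is an initial segment of $f$ and satisfies $c_i\not\preceq\Phi_i^\tau$ for all $\tau\succeq\sigma$ in $V$. The empty string is safe.

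\smallskip
\noindent\emph{Claim.} Every safe string has a safe proper extension.

\smallskip
\noindent\emph{Subproof.} Let $\sigma$ be safe, with guesses $c_0,\dots,c_{e-1}$. By induction on length, every $\tau\succeq\sigma$ in $V$ retains these guesses and has $r(\tau)\geq e$. Moreover $r(\sigma)=e$, so $\sigma a\in V$ for all sufficiently long $a\prec f$. Consider the $z$-r.e.\ set
\[W=\{a\mid\exists\tau\in V\,(\sigma a\preceq\tau\wedge a\preceq\Phi_e^\tau)\}.\]
If some $a\prec f$ with $\sigma a\in V$ lies outside $W$, then $\sigma a$ is safe and we are done.

Otherwise $W$ contains all sufficiently long initial segments of $f$. It must then also contain some $a\not\prec f$, for if not, $z$ could compute $f$ by enumerating $W$. Take a shortest $\tau$ witnessing $a\in W$. By minimality, the $e$-th guess $a$ of $\sigma a$ is not replaced on the way to $\tau$. So it is still the $e$-th guess of $\tau$, and $r(\tau)=e$. Let $c=f\uh|a|$. Then $c$ is incompatible with $a$. If $e>0$, then also $c_{e-1}\prec c$, because $c_{e-1}\prec f$ and $|c_{e-1}|<|a|$. Hence $\tau c\in V$. Its guesses are $c_0,\dots,c_{e-1},c$, and it is safe by \eqref{eq:once} and the safety of $\sigma$. \hfill$\Diamond$

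\smallskip
The set of safe strings exists by arithmetical comprehension. Starting from the empty string and always passing to the safe proper extension with the least code, we obtain a path of $V$.
\end{proof}

The reversal now follows.

\begin{proposition}\label{prop:reversal}
Over $\ACA$, $\CUP$ implies $\ATR$.
\end{proposition}

\begin{proof}
Let $(U_i)_{i\in\omega}$ be trees with at most one path each. By Lemma~\ref{lem:avoid}, no $[U_i^*]$ is cofinal. Indeed, if $U_i$ has no path, then $[U_i^*]$ is empty, and if $f$ is the path of $U_i$, then no member of $[U_i^*]$ computes $f$.

By $\CUP$, there is a real $z$ that is not computed by any member of $\bigcup_i[U_i^*]$. Joining $z$ with the sequence $(U_i)_{i\in\omega}$ preserves this, so we may assume that $z$ computes every $U_i$. By Lemma~\ref{lem:above}, $z$ computes every path of every $U_i$. Therefore
\[[U_i]\neq\emptyset\iff\exists e\,(\Phi_e^z\text{ is total and }\Phi_e^z\in[U_i]).\]
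The right side is arithmetical, so $\{i\mid[U_i]\neq\emptyset\}$ exists. Theorem~\ref{thm:unique} gives $\ATR$.
\end{proof}

It remains to prove the converse.

\begin{theorem}\label{thm:forward}
$\ATR$ proves $\MPT$.
\end{theorem}

\begin{proof}
Let $[T]$ be cofinal, and consider the following game. Player \textbf{I} opens with an index $e$. In round $n$, player \textbf{II} plays a bit $z(n)$ (formally, a number read modulo $2$), and \textbf{I} answers with a string $\sigma_n$. Player \textbf{I} wins if, for all $n$,
\[\sigma_n\in T,\qquad\sigma_n\preceq\sigma_{n+1},\qquad z\uh(n+1)\preceq\Phi_e^{\sigma_n}.\]
This is a closed condition.

Let $h$ be any strategy for \textbf{II}, and choose $x\in[T]$ with $h\leqT x$. For an index $e$, consider the play against $h$ in which \textbf{I} opens with $e$ and takes $\sigma_n$ to be the shortest initial segment of $x$ with $|\Phi_e^{\sigma_n}|>n$. By the recursion theorem, there is an $e$ such that the $e$-th machine, with oracle $x$ and input $n$, simulates the rounds before round $n$ of this play and outputs $z(n)$. If it halts on all inputs below $n$, then $\sigma_m$ exists for all $m<n$, so it also halts on input $n$. By induction, the play is infinite and $\Phi_e^x=z$. Player \textbf{I} wins this play, so $h$ is not a winning strategy.

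By Theorem~\ref{thm:det}, \textbf{I} has a winning strategy, which we code as $w\in2^\omega$. Now let $e$ be its opening move. For $\rho\in2^{<\omega}$, let $\sigma_\rho$ be its last answer when \textbf{II} plays $\rho$, with $\sigma_\emptyset=\emptyset$. The map $\rho\mapsto\sigma_\rho$ is $w$-recursive, preserves $\preceq$, takes values in $T$, and satisfies $\rho\preceq\Phi_e^{\sigma_\rho}$. In particular, it preserves incompatibility and $|\sigma_\rho|\geq|\rho|$. Put
\begin{align*}
R&=\{\rho\in2^{<\omega}\mid\rho(2n)=w(n)\text{ whenever }2n<|\rho|\},\\
P&=\{\tau\mid\tau\preceq\sigma_\rho\text{ for some }\rho\in R\}.
\end{align*}
Since $R$ is perfect, $P$ is a perfect subtree of $T$. To decide whether $\tau\in P$, it suffices to test the $\rho\in R$ of length $|\tau|$. Hence $P\leqT w$.

Let $g\in[P]$ and $n\in\omega$. Choose $m\geq n$ bounding the lengths of the finitely many $\sigma_\rho$ with $|\rho|=n$, and choose $\rho\in R$ of length $m$ with $g\uh m\preceq\sigma_\rho$. Then $\sigma_{\rho\upharpoonright n}\preceq g\uh m$, so $\Phi_e^g$ extends $\rho\uh n\in R$. As $n$ was arbitrary, $\Phi_e^g$ is a path of $R$, and its even bits form $w$. Thus $P\leqT w\leqT g$, and $P$ is pointed.
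\end{proof}

Propositions~\ref{prop:cup} and~\ref{prop:reversal} and Theorem~\ref{thm:forward} together prove Theorem~\ref{thm:main}.

We remark that the base theory cannot be lowered to $\RCA$, over which $\MPT$ does not even yield $\WKL$ \cite{HSY}. Our argument uses arithmetical comprehension in both lemmas, so it does not answer the question raised in \cite{HSY} of whether $\WKL$ suffices.

\end{document}
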